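\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}
\title[Essential socles and algebras of quotients]{Essential socles and algebras of quotients of path algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 16S88; Secondary 16D70, 16S85}
\keywords{Leavitt path algebra, path algebra, socle, line point, algebra of quotients}

\begin{abstract}
We give a short proof of Siles Molina's theorem that a Leavitt path algebra has essential socle exactly when every vertex connects to a line point, and of her description of the maximal algebras of quotients of the Leavitt path algebra and the path algebra in that case. A cancellation lemma, obtained by comparing highest homogeneous components, takes the place of the Reduction Theorem and of the socle theory built on it.
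\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The Leavitt path algebra $L_K(E)$ of a graph $E$ over a field $K$ was introduced in \cite{AA} and \cite{AMP}. It contains the path algebra $KE$, and Siles Molina \cite{SM} studied this inclusion by means of algebras of quotients. Her main result, for row-finite graphs, has three parts. First, $L_K(E)$ is an algebra of right quotients of $KE$ \cite[Proposition 2.2]{SM}. Second, the socle of $L_K(E)$ is essential if and only if every vertex connects to a line point \cite[Theorem 4.3]{SM}. Third, in that case the maximal algebras of quotients of $L_K(E)$, and the right ones of $KE$, are those of the socle, which is the Leavitt path algebra of an explicit acyclic graph \cite[Theorem 4.4 and Corollary 4.6]{SM}.

The original proof rests on what is now called the Reduction Theorem \cite[Proposition 3.1]{AMMS}: a nonzero element can be multiplied on both sides so as to give either a nonzero multiple of a vertex or a nonzero polynomial in a cycle without exits. It also uses the description of the socle in \cite{AMMS}, corners isomorphic to $K[x,x^{-1}]$, local algebras at elements, nonsingularity, and an isomorphism of Ara and Pardo \cite[Lemma 1.2]{AP}. The socle theory was extended to arbitrary graphs in \cite{AMMS2}, and essential ideals generated by vertices were characterized in \cite{CMMSS}. The standard account \cite[Chapter 2]{AAS} goes through the Reduction Theorem, and so does the recent classification of minimal left ideals by Abrams, Mantese and Tonolo \cite[Proposition 3.13]{AMT}.

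In this paper we prove all three parts without any of these results. The point is that an element never has to be reduced to a vertex. It is enough to move it into $KE$, because a nonzero combination $a$ of paths ending at $w$ can be cancelled on $wL_K(E)$ (Lemma \ref{cancel}). Thus every nonzero right ideal contains a copy of some $wL_K(E)$ (Corollary \ref{copy}). There is no dichotomy, and exits of cycles never appear. The criterion for an essential socle follows at once (Theorem \ref{essential}). An essential socle is the smallest dense one-sided ideal, so all the algebras of quotients can be computed together (Theorem \ref{maximal} and Corollary \ref{path}). Apart from the definitions, the only result on algebras of quotients that we quote is the general invariance property stated before Corollary \ref{path}. We do not discuss the further results of \cite{SM} on Fountain--Gould orders and Toeplitz algebras.

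Several ingredients have precedents. Removing ghost edges by right multiplication is the first step of the Reduction Theorem and the idea of \cite[Proposition 2.2]{SM}; it also underlies the localization results of \cite{AB, AnS}. Lemma \ref{cancel} extends the proof of the linear independence of paths in \cite[Lemma 1.1]{SM}. Its case of a polynomial in a cycle is, up to sides, \cite[Lemma 3.10]{AMT}, and we exclude cycles with the same kind of element as \cite[Lemma 3.11]{AMT}. Proposition \ref{line} and Corollary \ref{socle} are known from \cite{AMMS}, and the map in Proposition \ref{hedgehog} is that of \cite{AP}. Computing a maximal ring of quotients from a smallest dense ideal is classical \cite[\S 13]{Lam}. Our contribution is the shorter route.

We now fix notation. Let $E=(E^0,E^1,r,s)$ be a directed graph. As in \cite{SM}, we assume that each vertex emits finitely many edges; Remark \ref{infinite} removes this assumption. A \emph{sink} emits no edges. Paths are read from left to right, $l(\mu)$ is the length of $\mu$, and vertices count as paths of length zero. The $K$-algebra $L=L_K(E)$ has as generators pairwise orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
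\begin{enumerate}
\item $s(e)e=e=er(e)$;
\item $r(e)e^*=e^*=e^*s(e)$;
\item $e^*f=\delta_{e,f}\,r(e)$;
\item $v=\sum_{s(e)=v}ee^*$ whenever $v$ is not a sink.
\end{enumerate}
These relations give $L$ an involution $*$ fixing the vertices, and a $\Z$-grading with $\deg e=1=-\deg e^*$. Finite sums of distinct vertices are local units. For paths $\beta$ and $\mu$, relations (1)--(3) give
\begin{equation}\label{product}
\beta^*\mu=\begin{cases}
\gamma &\text{if $\mu$ is the concatenation $\beta\gamma$},\\
\gamma^* &\text{if $\beta$ is the concatenation $\mu\gamma$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Hence $L$ is spanned by the \emph{monomials} $\alpha\beta^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$. Every vertex is nonzero in $L$. To see this, let $L$ act on the vector space whose basis consists of the paths that are infinite or end in a sink: $v$ projects onto the paths starting at $v$, while $e$ prefixes and $e^*$ deletes an initial edge $e$, giving zero when this is impossible.

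We say that $v$ \emph{connects to} $w$ if some path goes from $v$ to $w$, and write $T(v)$ for the set of such $w$. A vertex $v$ is a \emph{line point} if no vertex of $T(v)$ emits two edges or lies on a cycle. The set of line points is $P_l(E)$. A set $X\subseteq E^0$ is \emph{hereditary} if $T(v)\subseteq X$ for all $v\in X$; for example, $P_l(E)$ is hereditary. It is \emph{saturated} if it contains every non-sink all of whose outgoing edges end in $X$. We write $\overline X$ for the smallest hereditary saturated set containing $X$, and $I(X)$ for the ideal of $L$ generated by $X$. If $X$ is hereditary, then \eqref{product} shows that
\begin{equation}\label{span}
I(X)=\operatorname{span}_K\{\alpha\beta^*\mid r(\alpha)=r(\beta)\in X\}.
\end{equation}

Here is the lemma on which the paper depends.

\begin{lem}\label{cancel}
Let $a=\sum_{i=1}^n k_i\alpha_i$, where $n\geq1$, the $k_i\in K$ are nonzero, and the $\alpha_i$ are distinct paths with range $w$. Then $az\neq0$ for every nonzero $z\in wL$. Consequently $z\mapsto az$ is an isomorphism of right modules $wL\to aL$.
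\end{lem}

\begin{proof}
Let $\alpha_1$ be a longest one among the $\alpha_i$. For $i\neq1$, the element $\alpha_1^*\alpha_i$ is zero or has negative degree, by \eqref{product}. So
\begin{equation}\label{leading}
\alpha_1^*a=k_1w+(\text{terms of negative degree}).
\end{equation}
The highest homogeneous component of $\alpha_1^*az$ is therefore $k_1$ times that of $z$, and is nonzero.
\end{proof}

Taking $z=w$, we see that the paths are linearly independent in $L$. Their span is thus the \emph{path algebra} $KE$, a graded subalgebra of $L$.

\section{Algebras of right quotients}

An algebra $B$ is an \emph{algebra of right quotients} of a subalgebra $A$ if, for all $x,y\in B$ with $x\neq0$, some $t\in A$ satisfies $xt\neq0$ and $yt\in A$. In the graded version, $x$, $y$ and $t$ are homogeneous.

\begin{prop}\label{quotients}
For $x,y\in L$ with $x\neq0$, there is a path $\mu$ such that $0\neq x\mu\in KE$ and $y\mu\in KE$. In particular, $L$ is an algebra of right quotients of $KE$, also in the graded sense.
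\end{prop}

\begin{proof}
Write $x$ and $y$ as combinations of monomials $\alpha\beta^*$, and let $n$ bound the lengths of the $\beta$'s. Some vertex $v$ has $xv\neq0$. If $x\mu\neq0$ and $r(\mu)$ is not a sink, then $x\mu=\sum_{s(e)=r(\mu)}x\mu ee^*$, so $x\mu e\neq0$ for some edge $e$. Starting from $v$, we thus reach a path $\mu$ with $x\mu\neq0$ which has length $n$ or ends in a sink. It is not a proper initial segment of any $\beta$, so each $\beta^*\mu$ is a path or zero.
\end{proof}

\begin{corol}\label{copy}
Every nonzero right ideal of $L$ contains a nonzero element $a=aw\in KE$, for some vertex $w$, and so contains $aL\cong wL$. Moreover, $L$ is semiprime.
\end{corol}

\begin{proof}
For a nonzero $x$ in the right ideal, take $a=x\mu$ and $w=r(\mu)$ as in Proposition \ref{quotients}, and apply Lemma \ref{cancel}. A nonzero two-sided ideal also contains the element \eqref{leading}. This element is not nilpotent, since its $m$-th power has highest component $k_1^mw$.
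\end{proof}

\begin{rema}\label{infinite}
If vertices may emit infinitely many edges, relation (4) and saturation are imposed only at the non-sinks that emit finitely many. Just one step of the paper then needs a supplement: in Proposition \ref{quotients} we must find an edge $e$ with $ze\neq0$ when $0\neq z=zv$ and $s^{-1}(v)$ is infinite. Write $z=a+\sum_{f\in Y}z_ff^*$, with $a\in KEv$, $Y\subseteq s^{-1}(v)$ finite, and $z_f\in Lr(f)$. If $a\neq0$, then $ze=ae\neq0$ for any $e\in s^{-1}(v)\setminus Y$. If $a=0$, then $zf=z_f\neq0$ for some $f\in Y$. So all our results hold for arbitrary graphs.
\end{rema}

\section{Essential socles}

Let $S=\Soc(L)$ be the sum of the minimal right ideals of $L$. As in any ring, it is a two-sided ideal. Corollary \ref{copy} reduces its study to the right ideals generated by vertices.

\begin{prop}\label{line}
For a vertex $w$, the right ideal $wL$ is minimal if and only if $w$ is a line point.
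\end{prop}

\begin{proof}
Let $w$ be a line point. A path $\lambda$ starting at $w$ is determined by its range, and satisfies $\lambda\lambda^*=w$ by (4). By Corollary \ref{copy}, a nonzero right ideal inside $wL$ contains a nonzero combination of paths from $w$ to a single vertex. Hence it contains one such path $\lambda$, and with it $\lambda\lambda^*=w$.

Conversely, let $wL$ be minimal, and let $\lambda$ be a path from $w$ to a vertex $u$. Then $uL\cong\lambda L=wL$, so $uL$ is minimal too. If $u$ emitted two edges $e\neq f$, we would have $f\in uL=eL$, and so $r(f)=f^*f\in f^*eL=0$. If $c$ were a cycle based at $u$, we would have $(u-c)L=uL$, and so $u=z-cz$ for some nonzero $z\in uL$. But $z-cz$ has nonzero components in two different degrees, namely the lowest component of $z$ and $-c$ times the highest one, whereas $u$ is homogeneous.
\end{proof}

\begin{corol}\label{socle}
Every minimal right ideal of $L$ has the form $aL$, where $a=aw$ for a line point $w$. Consequently
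$$S=I(P_l(E))=I\big(\overline{P_l(E)}\big).$$
In particular, $S$ is graded, $S^2=S=S^*$, and $S$ is also the sum of the minimal left ideals.
\end{corol}

\begin{proof}
By Corollary \ref{copy}, a minimal right ideal equals some $aL\cong wL$ with $a=aw$. By Proposition \ref{line}, $w$ is a line point. This gives $S\subseteq I(P_l(E))$, and Proposition \ref{line} also gives the reverse inclusion. The second equality holds because the vertices in an ideal form a hereditary saturated set, by (3) and (4). The last assertions hold because $S$ is generated by vertices.
\end{proof}

An ideal is \emph{essential} if it has nonzero intersection with every nonzero ideal.

\begin{theor}\label{essential}
The following conditions are equivalent:
\begin{enumerate}
\item[(i)] Every vertex of $E$ connects to a line point.
\item[(ii)] $xS\neq0$ and $Sx\neq0$ for every nonzero $x\in L$.
\item[(iii)] $S$ is an essential ideal of $L$.
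\end{enumerate}
When they hold, $S$ is also essential as a left ideal and as a right ideal.
\end{theor}

\begin{proof}
(i)$\Rightarrow$(ii). Take a nonzero $a=aw\in xL\cap KE$, and a path $\lambda$ from $w$ to a line point. Then $\lambda=\lambda r(\lambda)\in S$, and $a\lambda\neq0$ by Lemma \ref{cancel}. So $xS\neq0$. Applying this to $x^*$ gives $Sx\neq0$.

(ii)$\Rightarrow$(iii). A right ideal containing $x\neq0$ contains the nonzero subset $xS$ of $S$, and similarly for left ideals. This also proves the last assertion.

(iii)$\Rightarrow$(i). For a vertex $v$, the intersection $LvL\cap S$ is a nonzero submodule of the semisimple module $S_L$, so it contains a minimal right ideal. By Corollary \ref{socle}, it contains some $a=aw\neq0$ with $w$ a line point. Hence $vLw\neq0$, and there is a monomial $\alpha\beta^*$ with $s(\alpha)=v$ and $s(\beta)=w$. Then $\alpha$ connects $v$ to $r(\beta)\in T(w)$, which is a line point.
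\end{proof}

\section{Maximal algebras of quotients}

We recall the constructions involved, for a semiprime algebra $R$. A right ideal $D$ is \emph{dense} if $R$ is an algebra of right quotients of $D$; dense left ideals are defined symmetrically. Each of the following algebras is a direct limit under restriction of maps, with product induced by composition.
\begin{itemize}
\item The \emph{maximal algebra of right quotients} $Q^r_{max}(R)$ is the limit of $\Hom_R(D,R)$ over the dense right ideals $D$ \cite{U}.
\item For graded $R$, the \emph{graded maximal algebra of right quotients} is defined in the same way, using graded dense right ideals and finite sums of homogeneous maps \cite{AS}. Both constructions have left versions.
\item The \emph{maximal symmetric algebra of quotients} is the limit, over dense right ideals $D$ and dense left ideals $D'$, of the spaces of pairs $f\colon D_R\to R_R$, $g\colon {}_RD'\to{}_RR$ such that $xf(y)=g(x)y$ for $x\in D'$ and $y\in D$ \cite{Lan}.
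\item The \emph{Martindale symmetric algebra of quotients} uses the same pairs, with $D=D'$ running over the essential ideals \cite{P}. Since $R$ is semiprime, these ideals are dense on both sides.
\end{itemize}
We write $Q_\upsilon$ for any one of these six constructions. They apply to $L$ and to its ideal $S$, which are semiprime by Corollary \ref{copy}. In our situation each limit reduces to a single term.

\begin{lem}\label{smallest}
Suppose that every vertex connects to a line point, and let $R$ be $L$ or $S$. Then $S$ is the smallest dense right ideal of $R$ and the smallest graded dense right ideal of $R$, and $\Hom_R(S,R)=\End(S_S)$. The same holds on the left.
\end{lem}

\begin{proof}
Since $S$ is a graded ideal, Theorem \ref{essential}(ii) shows that it is dense in both senses. By \eqref{span} and Corollary \ref{socle}, $S$ is the sum of the minimal right ideals $\alpha L\cong r(\alpha)L$, where $\alpha$ is a path ending at a line point. A right ideal $D$ of $R$ that is dense in either sense contains a nonzero $x\in\alpha R$. Now $xS$ is a nonzero right ideal of $L$ inside $\alpha L$, so $\alpha L=xS\subseteq D$. Thus $S\subseteq D$.

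Next use $S=S^2$, and let $x,y\in S$ and $t\in R$. An $R$-linear map $f\colon S\to R$ takes values in $S$, because $f(xy)=f(x)y$. An $S$-linear map $f\colon S\to S$ is $R$-linear, because $f(xyt)=f(x)yt=f(xy)t$. The involution gives the statements on the left.
\end{proof}

It remains to realize $S$ as a Leavitt path algebra. For a hereditary set $H\subseteq E^0$, let $F$ be the set of paths of positive length whose last vertex, and no earlier one, lies in $H$. The graph ${}_HE$ has vertex set $H\sqcup F$. Its edges are those of $E$ with source in $H$, together with one edge $\overline\alpha$ from $\alpha$ to $r(\alpha)$ for each $\alpha\in F$. We grade $L_K({}_HE)$ by giving $\overline\alpha$ degree $l(\alpha)$ and the other edges degree $1$; see Remark \ref{grading}.

\begin{prop}\label{hedgehog}
For every hereditary set $H$, the graded algebras $L_K({}_HE)$ and $I(H)$ are isomorphic.
\end{prop}

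\begin{proof}
No path in $H\cup F$ is a proper initial segment of another, so $\alpha^*\beta=\delta_{\alpha,\beta}\,r(\alpha)$ for $\alpha,\beta\in H\cup F$. It follows that the assignments
$$v\mapsto v\ \ (v\in H),\qquad e\mapsto e\ \ (s(e)\in H),\qquad
\alpha\mapsto\alpha\alpha^*,\quad \overline\alpha\mapsto\alpha\ \ (\alpha\in F)$$
respect the defining relations. They therefore define a graded $*$-homomorphism $\varphi\colon L_K({}_HE)\to I(H)$. Cutting a path at its first vertex in $H$, we see that $\varphi$ maps the paths of ${}_HE$ ending at $w\in H$ bijectively onto the paths of $E$ ending at $w$. So $\varphi$ is surjective by \eqref{span}.

If $\ker\varphi\neq0$, then Corollary \ref{copy} provides a nonzero combination $a\in\ker\varphi$ of paths with a common range. We may assume that this range is in $H$: if it is $\alpha\in F$, replace $a$ by $a\overline\alpha$. But then $\varphi(a)$ is a nontrivial combination of distinct paths of $E$, so it is nonzero, a contradiction.
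\end{proof}

\begin{theor}\label{maximal}
Suppose that every vertex of $E$ connects to a line point, and put $H=\overline{P_l(E)}$. For each of the six constructions $Q_\upsilon$,
$$Q_\upsilon(L_K(E))\cong Q_\upsilon(I(H))\cong Q_\upsilon(L_K({}_HE)).$$
The graph ${}_HE$ is acyclic and $\overline{P_l({}_HE)}=({}_HE)^0$. Hence $L_K({}_HE)$ is semisimple, that is, semiprime and equal to its socle.
\end{theor}

\begin{proof}
By Corollary \ref{socle}, $I(H)=S$. Let $R$ be $L$ or $S$. By Lemma \ref{smallest}, the limit defining $Q_\upsilon(R)$ is its term at $S$, and this term does not depend on $R$. It is $\End(S_S)$ in the right case, the span of the homogeneous elements of $\End(S_S)$ in the graded right case, and similarly on the left. In both symmetric cases it is the multiplier algebra of $S$, formed by the pairs $f\in\End(S_S)$, $g\in\End({}_SS)$ with $xf(y)=g(x)y$. This proves the first isomorphism, and Proposition \ref{hedgehog} gives the second.

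The vertices of $E$ that connect to no cycle form a hereditary saturated set containing $P_l(E)$, and hence containing $H$. Since the vertices in $F$ receive no edges, ${}_HE$ is acyclic. The vertices in $H$ emit the same edges in both graphs. So $\overline{P_l({}_HE)}$ contains $P_l(E)$ and, by saturation, all of $H$. It then contains each $\alpha\in F$, whose only edge ends in $H$. The last assertion follows from Corollaries \ref{copy} and \ref{socle}.
\end{proof}

To pass to $KE$, recall a general property of Utumi's construction \cite{U}, which applies to algebras that need be neither unital nor semiprime: if $B$ is an algebra of right quotients of $A$, then $Q^r_{max}(A)=Q^r_{max}(B)$. The same holds for graded algebras of right quotients and the graded maximal algebra \cite{AS}.

\begin{corol}\label{path}
With the hypotheses and notation of Theorem \ref{maximal},
$$Q^r_{max}(KE)=Q^r_{max}(L_K(E))\cong Q^r_{max}(I(H))\cong Q^r_{max}(L_K({}_HE)),$$
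and likewise for the graded maximal algebras of right quotients.
\end{corol}

\begin{proof}
Combine this property with Proposition \ref{quotients} and Theorem \ref{maximal}.
\end{proof}

\begin{rema}\label{grading}
The grading of $L_K({}_HE)$ is not specified in \cite[Theorem 4.4]{SM}, and the graded assertion would be false if every edge had degree $1$. Let $E$ be the Toeplitz graph, with a loop $c$ at a vertex $v$ and an edge from $v$ to a sink. Then ${}_HE$ consists of infinitely many edges pointing to one sink. If they all have degree $1$, then $L_K({}_HE)\cong S$ is concentrated in degrees $-1,0,1$. Its graded maximal algebra of right quotients is then all of $\End(S_S)$, which is von Neumann regular because $S_S$ is semisimple.

The graded maximal algebra of right quotients of $L_K(E)$ is not regular. Indeed, $1-c$ has zero right annihilator in it, as one sees from lowest components. Regularity would thus give an element $y$ with $y(1-c)=1$. This equation forces $y$ to have the nonzero component $c^n$ in every degree $n\geq1$, which is impossible.
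\end{rema}

\end{document}
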